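\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,bbm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\norm}[2]{\lVert #1\rVert_{\textup{L}^{#2}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Quasipolynomial near-extremizers]{Quasipolynomial near-extremizers for the Martin--O'Bryant autoconvolution inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\ge2$ and every $N$ we construct a $\{0,1\}$-valued function $f$ with $N$ unit steps whose $k$-fold autoconvolution $g$ satisfies $\norm{g}{2}^2\ge(1-\varepsilon)\norm{g}{1}\norm{g}{\infty}$, where $\varepsilon=\exp(-c_k(\log N)^{2/3})$. The previous construction treated $k=2$ and cannot make $\varepsilon$ smaller than a constant multiple of $1/\log N$.
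\end{abstract}

\maketitle


\section{Introduction}

Given an integer $k\ge2$ and a nonzero nonnegative function $f\in\textup{L}^1(\R)\cap\textup{L}^2(\R)$, write $f^{\ast k}$ for the convolution of $k$ copies of $f$ and define
\[ \mathfrak{R}_k(f) := \frac{\norm{f^{\ast k}}{2}^2}{\norm{f^{\ast k}}{1}\norm{f^{\ast k}}{\infty}}. \]
H\"older's inequality gives $\mathfrak{R}_k(f)\le1$, and the defect $1-\mathfrak{R}_k(f)$ is small only when $f^{\ast k}$ resembles a multiple of an indicator function.
Martin and O'Bryant \cite[Conj.~4.4]{MO02}, \cite[Conj.~5.2]{MO} expected that $\mathfrak{R}_2(f)$ never exceeds $(\log16)/\pi$. A counterexample was found by Matolcsi and Vinuesa \cite{MV}, and computer searches later produced ratios slightly above $0.96$. Very recently, Crmari\'c, Kova\v{c}, and Rup\v{c}i\'c \cite{CKR} proved that the supremum of $\mathfrak{R}_2$ equals $1$.

Their examples are enormous. Let us call
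\[ f=\sum_{j=0}^{N-1}p_j\1_{[j,j+1)} \]
an \emph{$N$-step function} if the numbers $p_j$ are nonnegative and not all zero. For the $m$th function of the explicit sequence in \cite[\S3]{CKR}, the defect is shown to be $O(1/m)$, while $\log N$ has order $m^{25}\log m$. Those parameters were not optimized, but we will see that no choice of them brings the defect below $1/(12\log_2N)$. That construction therefore needs exponentially many steps in $1/\varepsilon$ to reach defect $\varepsilon$. Table~\ref{tab:rates} compares the sizes and defects of several constructions.

\begin{table}[htbp]
\centering
\caption{Upper bounds for $1-\mathfrak{R}_2(f)$. The numerical entries are derived from \cite[Table~1]{CKR}.}
\label{tab:rates}
\small
\begin{tabular}{@{}lll@{}}
\textbf{Construction} & \textbf{Steps} & \textbf{Defect} \\
Matolcsi and Vinuesa \cite{MV} & $20$ & $0.111$ \\
Boyer and Li \cite{BL} & $575$ & $0.099$ \\
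Jaech and Joseph \cite{JJ} & $2399$ & $0.059$ \\
Georgiev et al.\ \cite{GGTW} & $50000$ & $0.039$ \\
Crmari\'c, Kova\v{c}, and Rup\v{c}i\'c \cite{CKR} & $N$ & $(\log N)^{-1/25+o(1)}$ \\
Theorem~\ref{thm:main} & $N$ & $\exp(-c_2(\log N)^{2/3})$ \\
\end{tabular}
\end{table}

Our result makes the defect smaller than every negative power of $\log N$. It also covers all convolution powers and uses only the heights $0$ and $1$.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ there is a constant $c_k>0$ with the following property. For every positive integer $N$ there exists a nonempty set $A\subseteq\{0,1,\ldots,N-1\}$ such that $f=\sum_{j\in A}\1_{[j,j+1)}$ satisfies
\begin{equation}\label{eq:main}
\mathfrak{R}_k(f)\ge\frac{\norm{f^{\ast k}}{1}}{\norm{f^{\ast k}}{\infty}\,|\supp f^{\ast k}|}\ge1-\exp\bigl(-c_k(\log N)^{2/3}\bigr).
\end{equation}
\end{theorem}

Thus $\exp(O_k((\log(1/\varepsilon))^{3/2}))$ steps suffice for defect $\varepsilon\le1/2$. The first inequality in \eqref{eq:main} is just the Cauchy--Schwarz inequality. The second says that $f^{\ast k}$ is close to its maximum on nearly all of its support, so the same function is nearly extremal for every interpolation inequality between the $\textup{L}^p$ norms of $f^{\ast k}$.
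We do not determine the optimal rate. The defect of an $N$-step function is always at least $1/(3k^2N)$, and it remains open whether it can decay like a power of $N$.

Two relaxations of the case $k=2$ were settled before \cite{CKR}. De Dios Pont and Madrid \cite[Thm.~5.1]{DM} dropped the nonnegativity of $f$, while Kova\v{c} and Rogers \cite[\S7.1]{KR} approximated indicator functions by autocorrelations in $\textup{L}^1$, without control of the maximum. As reported in \cite[\S1]{CKR}, the passage to $\{0,1\}$-valued functions was proposed by Tao in \cite{MOquestion} and carried out for $k=2$ by Chung, Du, and Wesley. The last step of our proof is a quantitative version of that reduction.

We take two ideas from \cite{CKR}. One is to produce plateaus from the nonnegative convolution root of a quadrant. The other is to damp their mass with powers of a sum of many independent monomials, which we call a reservoir. A reservoir distorts the heights of the plateaus, and in \cite{CKR} it is taken so large that the distortion is negligible. We instead cancel the distortion exactly, and the main new point is that this can be done with positive weights (Lemma~\ref{lem:root}). Together with an equidistribution estimate (Lemma~\ref{lem:split}), it allows us to use powers of order only $\log(1/\varepsilon)$. We also use Good's multivariate Lagrange inversion \cite{Good}, the Poisson model of cycles due to Shepp and Lloyd \cite{SL}, and conditioning of independent geometric variables as in the work of Fristedt \cite{Fristedt}. The instances that we need are verified below.

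Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The two lower bounds for the defect mentioned above are proved in Section~\ref{sec:lower}.


\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The plan is to work in a lattice of high dimension, with the set $E$ of nonnegative integer solutions of a single linear equation. We construct a nonnegative function whose $k$-fold autoconvolution is almost $\1_E$. Two coefficients of the equation will be much smaller than the others, so $E$ will consist mostly of long parallel segments. A linear map to $\Z$ then turns these segments into plateaus.

Fix $k\ge2$. All constants, including those implicit in the $O$ notation, depend only on $k$. We write $e(t):=e^{2\pi it}$. A \emph{partition} of a finite set $I$ will mean one of the $k^{|I|}$ ordered tuples $(I_1,\ldots,I_k)$ of disjoint, possibly empty, sets with union $I$. For a set function $\varphi$ put
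\[ \varphi^{\star k}(I):=\sum_{(I_1,\ldots,I_k)}\varphi(I_1)\cdots\varphi(I_k), \]
where the sum runs over the partitions of $I$. We apply the same notions to multisets by regarding repeated elements as distinct.

\subsection{A positive root}
Let $m$ be a large real number and $\mu:=m/k$. Let $S$ be a finite set whose elements $j$ have \emph{sizes} $a_j>0$, and write
\[ b_j:=(1+a_j)^2,\quad a(I):=\sum_{j\in I}a_j,\quad b(I):=\sum_{j\in I}b_j . \]
Note that $|I|+a(I)\le b(I)$. The conditions
\begin{equation}\label{eq:psi}
\psi(\emptyset)=1,\qquad \psi^{\star k}(I)=\frac{\Gamma(m+1)}{m^{a(I)}\,\Gamma(m+1-a(I))}\quad\text{for }I\subseteq S
\end{equation}
determine real numbers $\psi(I)$ by induction on $|I|$. The value $\psi(I)$ depends only on $m$ and on the sizes of the elements of $I$, not on the ambient set $S$.

\begin{lemma}\label{lem:root}
There are constants $0<\gamma\le1/(48k)$ and $m_0$ such that the following holds whenever $m\ge m_0$ and $b(S)\le\gamma m$. For every $I\subseteq S$ we have
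\begin{equation}\label{eq:psi_form}
\psi(I)=\frac{\Gamma(\mu)}{\mu^{a(I)}\,\Gamma(\mu-a(I))}\,k^{-|I|}\,w(I),\qquad w(I)=\sum_{J\subseteq I}\omega(J),
\end{equation}
where
\begin{equation}\label{eq:omega}
\omega(\emptyset)=1,\qquad \sum_{J\subseteq S}2^{|J|}|\omega(J)|\le\frac32 .
\end{equation}
In particular, $1/2\le w(I)\le3/2$ and $\psi(I)>0$.
\end{lemma}

\begin{proof}
Consider the commutative algebra $\C[v_j:j\in S]/(v_j^2:j\in S)$. It has the basis $v^I:=\prod_{j\in I}v_j$, $I\subseteq S$, and the submultiplicative norm
\[ \|\Phi\|:=\sum_{I\subseteq S}(6k)^{|I|}\,\bigl|[v^I]\Phi\bigr| . \]
Elements without a constant term are nilpotent. Hence exponentials, and real powers of elements with a positive constant term, are defined by terminating Taylor series and obey the usual rules. Set
\[ \rho:=1-\frac1m\sum_{j\in S}a_jv_j,\qquad u_j:=v_j\rho^{-a_j}. \]
Then $u_j^2=0$, and the products $u^I$ form another basis, because $u^I-v^I$ only has terms of degree greater than $|I|$. The element $F:=\sum_I\psi(I)u^I$ has constant term $1$ and satisfies $F^k=\sum_I\psi^{\star k}(I)u^I$. We will compute $F$ in the variables $v_j$ and then return to the variables $u_j$.

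Laplace's formula reads
\begin{equation}\label{eq:Laplace}
\frac{x^{s-1}}{\Gamma(s)}=\frac1{2\pi}\int_\R e^{x\zeta}\zeta^{-s}\,d\theta,\qquad\zeta:=1+i\theta,
\end{equation}
for $x>0$ and $s>1$. If $s=m+1-a(I)$, then $s>|S|+1$, so we can differentiate it $|S|$ times in $x$ under the integral sign. It therefore remains valid for $x=m\rho$. Since $\rho^{a(I)}u^I=v^I$, we get from \eqref{eq:psi} that
\begin{align*}
F^k&=\rho^{-m}\,\frac{\Gamma(m+1)}{2\pi m^m}\int_\R e^{m\zeta}\zeta^{-m-1}\exp\Bigl(\sum_j(\zeta^{a_j}-a_j\zeta)v_j\Bigr)\,d\theta\\
&=\rho^{-m}\exp\Bigl(\sum_j(1-a_j)v_j\Bigr)\,Q,
\end{align*}
where
\[ [v^I]Q=\frac{\Gamma(m+1)}{2\pi m^m}\int_\R e^{m\zeta}\zeta^{-m-1}\prod_{j\in I}R_j(\zeta)\,d\theta,\qquad R_j(z):=z^{a_j}-1-a_j(z-1). \]
The constant term of $Q$ is $1$ by \eqref{eq:Laplace}. Suppose that $|I|=\nu\ge1$, and recall that $\nu$ and $a(I)$ are at most $m/4$. Taylor's formula gives $|R_j(\zeta)|\le b_j\theta^2|\zeta|^{a_j}$, and Bernoulli's inequality gives $(1+\theta^2)^{m/4}\ge(m\theta^2/(4\nu))^\nu$. Using also Stirling's formula and $\int_\R(1+\theta^2)^{-m/8}\,d\theta=O(m^{-1/2})$, we obtain
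\[ \bigl|[v^I]Q\bigr|\le O(\sqrt m)\Bigl(\prod_{j\in I}b_j\Bigr)\int_\R\theta^{2\nu}(1+\theta^2)^{-3m/8}\,d\theta\le O(1)\Bigl(\frac{4\nu}{m}\Bigr)^\nu\prod_{j\in I}b_j . \]
The sum of $\prod_{j\in I}b_j$ over all $I$ with $|I|=\nu$ is at most $(\gamma m)^\nu/\nu!$, and $\nu^\nu/\nu!\le e^\nu$. Thus, for small $\gamma$,
\begin{equation}\label{eq:Q}
\|Q-1\|\le O(1)\sum_{\nu\ge1}(24ek\gamma)^\nu=O(\gamma).
\end{equation}
A $k$th root with constant term $1$ is unique, so
\begin{equation}\label{eq:F}
F=\rho^{-\mu}\exp\Bigl(\frac1k\sum_j(1-a_j)v_j\Bigr)\,Q^{1/k}.
\end{equation}

We return to the variables $u_j$ with the following case of the Lagrange--Good formula:
\begin{equation}\label{eq:Good}
[u^I]\Phi=[v^I]\biggl(\Phi\,\rho^{a(I)}\Bigl(1+\frac1{m\rho}\sum_ja_j^2v_j\Bigr)\biggr).
\end{equation}
It suffices to check it for $\Phi=u^J=v^J\rho^{-a(J)}$. Both sides vanish if $J\not\subseteq I$, and both equal $1$ if $J=I$. In the remaining case put $U:=I\setminus J$, $\nu:=|U|\ge1$, and $s:=a(U)$. The right-hand side is then the sum of
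\[ [v^U]\rho^s=s(s-1)\cdots(s-\nu+1)\prod_{j\in U}\Bigl(-\frac{a_j}m\Bigr) \]
and
\[ [v^U]\Bigl(\rho^{s-1}\sum_j\frac{a_j^2}{m}v_j\Bigr)=-\Bigl(\sum_{j\in U}a_j\Bigr)(s-1)\cdots(s-\nu+1)\prod_{j\in U}\Bigl(-\frac{a_j}m\Bigr). \]
These cancel, which proves \eqref{eq:Good}. Applying it to \eqref{eq:F} gives
\begin{equation}\label{eq:psi_v}
\psi(I)=[v^I]\biggl(\rho^{a(I)-\mu}\exp\Bigl(\frac1k\sum_j(1-a_j)v_j\Bigr)B\biggr),
\end{equation}
where
\[ B:=Q^{1/k}\Bigl(1+\frac1{m\rho}\sum_ja_j^2v_j\Bigr). \]
Both $\rho-1$ and $m^{-1}\sum_ja_j^2v_j$ have norm at most $6k\gamma$. By \eqref{eq:Q} and the binomial series, $\|B\|\le1+O(\gamma)$. The constant term of $B$ is $1$.

Let $\tau$ be a random variable with density $\mu^\mu\tau^{\mu-1}e^{-\mu\tau}/\Gamma(\mu)$ on $(0,\infty)$. Euler's integral for the gamma function shows that
\[ x^{a(I)-\mu}=\frac{\Gamma(\mu)}{\mu^{a(I)}\,\Gamma(\mu-a(I))}\,\E\bigl(\tau^{-a(I)}e^{\mu\tau(1-x)}\bigr) \]
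for $x>0$, and differentiation at $x=1$ extends this to $x=\rho$. We substitute it into \eqref{eq:psi_v}. The two exponentials combine into $\prod_j\bigl(1+k^{-1}(1+a_j(\tau-1))v_j\bigr)$, and
\[ \tau^{-a_j}\bigl(1+a_j(\tau-1)\bigr)=1+h_j,\qquad h_j:=-\tau^{-a_j}R_j(\tau). \]
We arrive at the first formula in \eqref{eq:psi_form} with
\[ w(I)=\sum_{U\subseteq I}k^{|U|}\bigl([v^U]B\bigr)\,\E\Bigl(\tau^{-a(U)}\prod_{j\in I\setminus U}(1+h_j)\Bigr). \]
Expanding the product gives the second one with
\[ \omega(J):=\sum_{U\subseteq J}k^{|U|}\bigl([v^U]B\bigr)\,\E\Bigl(\tau^{-a(U)}\prod_{j\in J\setminus U}h_j\Bigr). \]
Clearly $\omega(\emptyset)=1$ and
\begin{equation}\label{eq:omega_sum}
\sum_{J\subseteq S}2^{|J|}|\omega(J)|\le\sum_{U\subseteq S}(2k)^{|U|}\bigl|[v^U]B\bigr|\,\E\Bigl(\tau^{-a(U)}\prod_{j\in S\setminus U}(1+2|h_j|)\Bigr).
\end{equation}

To estimate the last expectation, put $t:=\log\tau$, $y_j:=(1+a_j)|t|$, and $\chi:=e^t-1-t$. We have $\tau^{-a_j}\le e^{y_j}$ and
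\[ |R_j(\tau)|\le(e^{a_jt}-1-a_jt)+a_j(e^t-1-t)\le\tfrac12y_j^2e^{y_j}. \]
Considering $y_j\le1$ and $y_j>1$ separately, we see that
\[ 1+2|h_j|\le1+y_j^2e^{2y_j}\le e^{8\min\{y_j,y_j^2\}},\qquad\tau^{-a_j}\le e^{1+\min\{y_j,y_j^2\}}. \]
Moreover, $\chi\ge t^2/3$ for $|t|\le1$, and hence $\chi\ge|t|/3$ for $|t|\ge1$ by convexity. Therefore $\min\{y_j,y_j^2\}\le3b_j\chi$, and the expectation in \eqref{eq:omega_sum} is at most $e^{|U|}\,\E e^{24k\gamma\mu\chi}$. With $Z(x):=\Gamma(x)e^xx^{-x}$, the density of $\tau$ is $Z(\mu)^{-1}e^{-\mu\chi}/\tau$, so
\[ \E e^{\mu\chi/2}=\frac{Z(\mu/2)}{Z(\mu)}\longrightarrow\sqrt2\quad\text{as }\mu\to\infty. \]
For large $m$, Jensen's inequality now gives $\E e^{24k\gamma\mu\chi}\le2^{48k\gamma}$. Since $2e<6$, the right-hand side of \eqref{eq:omega_sum} is at most $2^{48k\gamma}\|B\|\le1+O(\gamma)$. Choosing $\gamma$ small enough proves \eqref{eq:omega}.
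\end{proof}

From now on $\gamma$ is fixed. Under the hypotheses of Lemma~\ref{lem:root},
\[ P_S(I_1,\ldots,I_k):=\frac{\psi(I_1)\cdots\psi(I_k)}{\psi^{\star k}(S)} \]
is a probability distribution on the partitions of $S$. It shares two properties with the uniform distribution.

\begin{lemma}\label{lem:split}
There is a constant $0<c_0\le1$ such that the following holds if $m$ is sufficiently large and $b(S)\le\gamma m$.
\begin{enumerate}
\item[(i)] Every partition of $S$ satisfies $P_S(I_1,\ldots,I_k)=O(k^{-|S|})$.
\item[(ii)] Let $\xi_1,\ldots,\xi_k\in\R$ and $\xi_k=0$. Suppose that, for some $r_0$, at least $\nu$ elements $j\in S$ satisfy $a_j\le2$ and $\dist(\xi_{r_0}a_j,\Z)\ge1/4$. Then
\[ \sum_{(I_1,\ldots,I_k)}P_S(I_1,\ldots,I_k)\,e\Bigl(\sum_{r=1}^k\xi_ra(I_r)\Bigr)=O(e^{-c_0\nu}). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma:=m-a(S)$, so that $m/2\le\sigma\le m$. We use \eqref{eq:psi} and \eqref{eq:psi_form}, and express each $1/\Gamma(\mu-a(I_r))$ by \eqref{eq:Laplace} with $x=\sigma/k$. Writing $\zeta_r:=1+i\theta_r$, we get
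\begin{equation}\label{eq:P_integral}
P_S(I_1,\ldots,I_k)=k^{-|S|}\int_{\R^k}W(\theta)\prod_{r=1}^kw(I_r)\zeta_r^{a(I_r)}\,d\theta,
\end{equation}
where
\[ W(\theta):=\frac{\Gamma(\mu)^kk^m}{\Gamma(m+1)}\,\frac{\Gamma(\sigma+1)}{\sigma^\sigma}\Bigl(\frac{\sigma}{2\pi k}\Bigr)^k\prod_{r=1}^ke^{\sigma\zeta_r/k}\zeta_r^{-\mu}. \]
Put $\zeta_*:=\max_r|\zeta_r|\ge1$. Stirling's formula and $a(S)\le\mu/2$ give
\[ |W(\theta)|\,\zeta_*^{a(S)}\le O(m^{k/2})\prod_{r=1}^k(1+\theta_r^2)^{-\mu/4}. \]
Consequently,
\begin{equation}\label{eq:W}
\int_{\R^k}|W|\,\zeta_*^{a(S)}\,d\theta=O(1),\qquad\int_{\max_r|\theta_r|>1/8}|W|\,\zeta_*^{a(S)}\,d\theta=O\bigl((65/64)^{-\mu/8}\bigr).
\end{equation}
Part (i) follows from the first estimate and $w\le3/2$.

For (ii), put $z_{r,j}:=\zeta_r^{a_j}e(\xi_ra_j)$ and expand each $w(I_r)$ in \eqref{eq:P_integral} as a sum over $J_r\subseteq I_r$. The expression to be estimated becomes $\int_{\R^k}W(\theta)V(\theta)\,d\theta$, where
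\[ V(\theta):=\sum_{\substack{J_1,\ldots,J_k\subseteq S\\ \text{disjoint}}}\ \prod_{r=1}^k\Bigl(\omega(J_r)\prod_{j\in J_r}\frac{z_{r,j}}k\Bigr)\prod_{j\in S\setminus(J_1\cup\cdots\cup J_k)}\frac{z_{1,j}+\cdots+z_{k,j}}k . \]
As $|z_{r,j}|\le\zeta_*^{a_j}$, we always have $|V|\le(3/2)^k\zeta_*^{a(S)}$. Suppose now that $\max_r|\theta_r|\le1/8$ and that $j$ is one of the elements from the hypothesis. The angle between $z_{r_0,j}$ and $z_{k,j}$ is at least $\pi/2-1/2>1$. Since $2\cos(1/2)<9/5$, it follows that
\[ \Bigl|\frac{z_{1,j}+\cdots+z_{k,j}}k\Bigr|\le\Bigl(1-\frac1{5k}\Bigr)\zeta_*^{a_j}. \]
At least $\nu-\sum_r|J_r|$ such elements lie outside $J_1\cup\cdots\cup J_k$, and $1-1/(5k)\ge1/2$. Thus
\[ |V(\theta)|\le\Bigl(1-\frac1{5k}\Bigr)^\nu\zeta_*^{a(S)}\Bigl(\sum_{J\subseteq S}2^{|J|}|\omega(J)|\Bigr)^k . \]
Part (ii) now follows from \eqref{eq:omega}, \eqref{eq:W}, and $\nu\le|S|\le\mu$.
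\end{proof}

\subsection{The linear equation}
Define the constants
\[ \delta:=\frac{c_0}{50k},\qquad C_1:=4(26e^{13}k+2),\qquad K:=\frac{2kC_1}\gamma . \]
Let $n$ be an integer, assumed throughout to be sufficiently large in terms of $k$. Put $\Delta:=\sqrt n$ and choose a prime $M$ with $e^{\delta n}\le M\le2e^{\delta n}$.

We will twice use Hoeffding's inequality \cite{Hoeffding}: a sum of $\nu$ independent random variables, each with values in an interval of length $\ell$, deviates from its mean by at least $t$ with probability at most $2\exp(-2t^2/(\nu\ell^2))$.
It first gives us integers $\lambda^{(1)},\ldots,\lambda^{(n)}\in[M,2M)$ such that
\begin{equation}\label{eq:spread}
\bigl|\{j:\dist(\xi\lambda^{(j)}/M,\Z)\ge1/4\}\bigr|\ge\frac n3\quad\text{for }\xi=1,\ldots,M-1.
\end{equation}
Indeed, choose them independently and uniformly. For a fixed $\xi$, each $j$ belongs to the above set with probability at least $9/20$, because $M$ is prime. Hence \eqref{eq:spread} fails with probability at most $2Me^{-n/40}<1$.

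The coordinates of our lattice will be called \emph{sites}. Each site $s$ has a positive integer coefficient $\lambda_s$. We take
\begin{itemize}
\item two \emph{light} sites, $s=1,2$, with $\lambda_s=1$;
\item $\lceil Kne^\Delta\rceil$ \emph{reservoir} sites with $\lambda_s=M$;
\item for each $1\le j\le n$, exactly $\lceil12ke^{\Delta\lambda^{(j)}/M}\rceil$ sites of \emph{color} $j$, with $\lambda_s=\lambda^{(j)}$.
\end{itemize}
Number the sites $1,\ldots,D$ and note that $D\le e^{3\Delta}$. For $x\in\Z^D$ let $L(x):=\sum_s\lambda_sx_s$.

A \emph{particle} is a pair $(s,\ell)$ of a site and a positive integer. Its size is $a_{s,\ell}:=\ell\lambda_s/M$. We call $(s,1)$ a reservoir particle if $s$ is a reservoir site, and a particle of color $j$ if $s$ has color $j$. Particles with $\ell\ge2$ are of neither kind. A \emph{configuration} $X$ is a finite multiset of particles, and $X'$ denotes what remains of it after all reservoir particles are deleted. The sums $a(X)$ and $b(X)$ count multiplicities. A configuration is \emph{colorful} if it contains particles of at least $5n/6$ colors.

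If $(s,\ell)$ has multiplicity $X_{s,\ell}$ in $X$, define a lattice point $x(X)$ and a weight by
\[ x(X)_s:=\sum_{\ell\ge1}\ell X_{s,\ell},\qquad\wt(X):=\prod_{s,\ell}\frac1{\ell^{X_{s,\ell}}X_{s,\ell}!}. \]
Then $L(x(X))=Ma(X)$. Comparing coefficients in $\exp(\sum_{s,\ell}z_s^\ell/\ell)=\prod_s(1-z_s)^{-1}$ gives
\begin{equation}\label{eq:wt}
\sum_{X:\,x(X)=x}\wt(X)=1\quad\text{for every }x\in\Z_{\ge0}^D.
\end{equation}

Call $X$ \emph{typical} if
\begin{enumerate}
\item[(a)] $b(X')\le C_1n$;
\item[(b)] the number of its reservoir particles lies in $[Kn/2,3Kn]$;
\item[(c)] at most $e^{-n/2}k^{|X'|}$ partitions of $X'$ have a part that is not colorful;
\item[(d)] $x(X)_1\ge1$.
\end{enumerate}
We are looking for a level set of $L$ on which typical configurations carry almost all of the weight. To find it, let the multiplicities $X_{s,\ell}$ be independent Poisson variables with means $e^{-\Delta a_{s,\ell}}/\ell$. These means are summable, and the probability of a configuration $X$ is proportional to $\wt(X)e^{-\Delta a(X)}$. By \eqref{eq:wt}, the coordinates $x(X)_s$ are independent and geometrically distributed with ratios $e^{-\Delta\lambda_s/M}$.

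In particular, (d) fails with probability $1-e^{-\Delta/M}\le\Delta/M$. The number of reservoir particles is a Poisson variable with mean in $[Kn,Kn+1]$, so by the Chernoff bound (b) fails with probability at most $2e^{-Kn/8}\le2e^{-n}$.

For (c), choose a uniformly random partition of the random configuration $X'$. In a fixed part, the numbers of particles of the $n$ colors are independent Poisson variables with means at least $12$. Thus some part misses more than $n/6$ colors with probability at most $k2^ne^{-2n}\le e^{-n}$. By Markov's inequality, (c) fails with probability at most $e^{-n/2}$.

For (a), we first observe that $\E|X'|\le26kn$. The light sites contribute $-2\log(1-e^{-\Delta/M})\le2\log M\le n$, the sites of any one color contribute at most $2(12k+1)\le25k$, and the reservoir sites contribute at most $\lceil Kne^\Delta\rceil e^{-2\Delta}\le1$. Next, for a site with $\alpha:=\lambda_s/M\in(0,2)$ we have
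\[ \sum_{\ell>6/\alpha}\frac{e^{-\Delta\ell\alpha/2}}\ell\le\frac\alpha6\cdot\frac{e^{-3\Delta}}{1-e^{-\alpha}}\le e^{-3\Delta}. \]
Summing over the sites gives
\begin{equation}\label{eq:tail}
\sum_{(s,\ell):\,a_{s,\ell}>6}e^{\Delta a_{s,\ell}/2}\,\E X_{s,\ell}\le1.
\end{equation}
Hence a particle of size greater than $\Delta$ occurs with probability at most $e^{-\Delta^2/2}=e^{-n/2}$. Let $\Sigma$ be the contribution to $b(X')$ of the particles of size at most $\Delta$. We have $(1+a)^2/4\le13$ for $a\le6$ and $(1+a)^2/4\le\Delta a/2$ for $6<a\le\Delta$. The formula for exponential moments of Poisson variables and \eqref{eq:tail} yield
\[ \E e^{\Sigma/4}\le\exp\bigl(e^{13}\,\E|X'|+1\bigr)\le\exp(26e^{13}kn+1). \]
By the choice of $C_1$, the event $\Sigma>C_1n$ has probability at most $e^{-n}$.

Altogether, $X$ fails to be typical with probability at most $2\Delta/M$. On the other hand, $x(X)_1$ lies in any given residue class modulo $k$ with probability at least $e^{-k\Delta/M}/k\ge1/(2k)$. By independence, $k$ divides $L(x(X))$ with probability at least $1/(2k)$. Consequently, there is an integer $\Lambda\ge0$ such that, conditionally on $L(x(X))=k\Lambda$, the configuration fails to be typical with probability at most
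\[ \eta:=\frac{4k\Delta}M . \]
Fix such a $\Lambda$ and set
\[ E:=\{x\in\Z_{\ge0}^D:L(x)=k\Lambda\},\qquad m:=\frac{k\Lambda}M,\qquad\mu:=\frac\Lambda M . \]
By \eqref{eq:wt}, the conditional probability of a configuration $X$ with $x(X)\in E$ is $\wt(X)/|E|$. We have therefore shown that
\begin{equation}\label{eq:typical}
\sum_{\substack{X\text{ typical}\\ x(X)\in E}}\wt(X)\ge(1-\eta)|E|,\qquad\bigl|\{x\in E:x_1=0\}\bigr|\le\eta|E|.
\end{equation}
In particular, some typical $X$ has $a(X)=m$. Reservoir particles have size $1$, so (a) and (b) give
\begin{equation}\label{eq:m}
\frac{Kn}2\le m\le4Kn,\qquad kC_1n\le\gamma m .
\end{equation}

\subsection{An approximate root of the indicator function}
Let $\psi$ be given by \eqref{eq:psi} with this value of $m$. Suppose that a configuration $Y$ is colorful and satisfies $a(Y)=\mu$ and $b(Y')\le C_1n$. It then has exactly $\mu-a(Y')$ reservoir particles, and we define
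\[ \varphi(Y):=\Bigl(\frac{M^{k-1}m^m}{\Gamma(m+1)}\Bigr)^{1/k}\,\frac{(\mu-a(Y'))!}{m^{\mu-a(Y')}}\,\psi(Y'). \]
For all other configurations let $\varphi(Y):=0$. Lemma~\ref{lem:root} and \eqref{eq:m} show that $\varphi\ge0$.

Clearly $\varphi^{\star k}(X)=0$ unless
\begin{equation}\label{eq:relevant}
X\text{ is colorful},\qquad a(X)=m,\qquad b(X')\le kC_1n .
\end{equation}
Assume \eqref{eq:relevant}. By \eqref{eq:m}, both lemmas apply to $S=X'$. The configuration $X$ has $\sigma:=m-a(S)$ reservoir particles. Call a partition $(I_1,\ldots,I_k)$ of $S$ \emph{balanced} if all the numbers $\mu-a(I_r)$ are integers. These numbers are always positive and add up to $\sigma$. Call it \emph{admissible} if, in addition, every part is colorful and satisfies $b(I_r)\le C_1n$.

The nonzero terms of $\varphi^{\star k}(X)$ are obtained by choosing an admissible partition of $S$ and then distributing the reservoir particles, which can be done in $\sigma!/\prod_r(\mu-a(I_r))!$ ways. The factorials in this denominator cancel those in $\varphi$. Using \eqref{eq:psi}, we obtain the exact identity
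\begin{equation}\label{eq:exact}
\begin{aligned}
\varphi^{\star k}(X)&=M^{k-1}\,\frac{m^{a(S)}\sigma!}{\Gamma(m+1)}\sum_{(I_1,\ldots,I_k)\text{ admissible}}\psi(I_1)\cdots\psi(I_k)\\
&=M^{k-1}P_S(\text{admissible}).
\end{aligned}
\end{equation}

The numbers $\mu-a(I_r)$ are multiples of $1/M$ with an integer sum. Hence the indicator of the balanced partitions equals
\[ \frac1{M^{k-1}}\sum_{\xi_1,\ldots,\xi_{k-1}=0}^{M-1}e\Bigl(\sum_{r=1}^{k-1}\xi_r\bigl(a(I_r)-\mu\bigr)\Bigr). \]
As $S$ misses at most $n/6$ colors, \eqref{eq:spread} shows that Lemma~\ref{lem:split}(ii) applies with $\nu=n/6$ to every nonzero tuple $(\xi_1,\ldots,\xi_{k-1},0)$. By the choice of $\delta$,
\begin{equation}\label{eq:balanced}
\bigl|M^{k-1}P_S(\text{balanced})-1\bigr|\le O(M^{k-1}e^{-c_0n/6})\le\frac1M .
\end{equation}
It follows that $\varphi^{\star k}(X)\le1+1/M$ for \emph{every} configuration $X$.

If $X$ is typical and $x(X)\in E$, then (a) and (c) imply \eqref{eq:relevant}. By (a), a balanced partition can fail to be admissible only by having a part that is not colorful. By (c) and Lemma~\ref{lem:split}(i), such partitions have total probability $O(e^{-n/2})\le M^{-k}$. Thus \eqref{eq:exact} and \eqref{eq:balanced} give $\varphi^{\star k}(X)\ge1-2/M$ for these $X$.

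Now define a finitely supported nonnegative function on $\Z_{\ge0}^D$ by
\[ p(y):=\Bigl(1+\frac1M\Bigr)^{-1/k}\sum_{Y:\,x(Y)=y}\wt(Y)\varphi(Y). \]
If $X$ is the multiset sum of $Y_1,\ldots,Y_k$, then $\wt(Y_1)\cdots\wt(Y_k)/\wt(X)$ is a product of multinomial coefficients, and it counts the partitions of $X$ whose parts equal $Y_1,\ldots,Y_k$ as multisets. Therefore
\[ p^{\ast k}(x)=\Bigl(1+\frac1M\Bigr)^{-1}\sum_{X:\,x(X)=x}\wt(X)\,\varphi^{\star k}(X). \]
Our bounds for $\varphi^{\star k}$, together with \eqref{eq:wt}, \eqref{eq:typical}, and $3/M\le\eta$, yield
\begin{equation}\label{eq:lattice}
0\le p^{\ast k}\le\1_E,\qquad\sum_xp^{\ast k}(x)\ge\frac{1-2/M}{1+1/M}(1-\eta)|E|\ge(1-2\eta)|E|.
\end{equation}

\subsection{Passage to the real line}
Every $x\in E$ satisfies $x_3+\cdots+x_D\le h:=\lfloor m\rfloor$, because $\lambda_s\ge M$ for $s\ge3$. The usual greedy algorithm gives positive integers $t_3,\ldots,t_D\le hD^{2h}+1$ such that different multisets of at most $h$ of them have different sums. Namely, there are at most $D^h$ sums of at most $h$ previously chosen numbers, and it suffices to choose $t_s$ so that none of $t_s,2t_s,\ldots,ht_s$ is a difference of two such sums. This excludes at most $hD^{2h}$ values. Put
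\[ T(x):=x_1+(k\Lambda+1)\sum_{s=3}^Dt_sx_s . \]
For $x\in E$ we have $x_1\le k\Lambda$, so $T(x)$ determines $x_1,x_3,\ldots,x_D$, and the equation $L(x)=k\Lambda$ then determines $x_2$. Thus $T$ is injective on $E$. Since $D^{2h}\le\exp(24Kn^{3/2})$ and $k\Lambda=mM=e^{O(n)}$, all elements of $T(E)$ are smaller than
\[ N_0:=\bigl\lceil\exp(25Kn^{3/2})\bigr\rceil . \]
If $x\in E$ and $x_1\ge1$, then $(x_1-1,x_2+1,x_3,\ldots,x_D)$ belongs to $E$ and is mapped to $T(x)-1$. By \eqref{eq:typical}, the set $T(E)$ consists of at most $\eta|E|$ runs of consecutive integers.

Define numbers $p_j$ and $q_j$ by
\[ \sum_jp_jz^j:=\sum_yp(y)z^{T(y)},\qquad\sum_jq_jz^j:=\Bigl(\sum_jp_jz^j\Bigr)^k=\sum_{x\in E}p^{\ast k}(x)z^{T(x)}. \]
Then $0\le q_j\le\1_{T(E)}(j)$. Also $p_j^k\le q_{kj}$, so $f_0:=\sum_jp_j\1_{[j,j+1)}$ is an $N_0$-step function with values in $[0,1]$. The function $\beta_k:=\1_{[0,1)}^{\ast k}$ is nonnegative, has integral $1$, is supported on $[0,k]$, and its integer translates add up to $1$. From
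\begin{equation}\label{eq:spline}
f_0^{\ast k}(x)=\sum_jq_j\beta_k(x-j)
\end{equation}
and \eqref{eq:lattice} we conclude that
\begin{equation}\label{eq:f0}
\norm{f_0^{\ast k}}{\infty}\le1,\qquad\norm{f_0^{\ast k}}{1}\ge(1-2\eta)|E|,\qquad|\supp f_0^{\ast k}|\le(1+k\eta)|E|.
\end{equation}

Finally, we round the heights to $0$ and $1$. Let $H:=N_0^{3k}$ and split $[0,N_0)$ into intervals of length $1/H$. Independently on each of them, let $f_1$ equal $1$ with probability given by the value of $f_0$ there, and $0$ otherwise. Outside $[0,N_0)$ put $f_1=0$. The values $d_j$ of $d:=f_1-f_0$ on $[j/H,(j+1)/H)$ are independent, have mean zero, and lie in $[-1,1]$. The functions $d\ast f_0$ and $d\ast d$ are linear between consecutive multiples of $1/H$, and their values at $(s+1)/H$ are, respectively,
\[ \frac1H\sum_jd_jf_0\Bigl(\frac{s-j}H\Bigr),\qquad\frac1H\Bigl(d_{s/2}^2+\sum_{j<s/2}2d_jd_{s-j}\Bigr), \]
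where $d_{s/2}:=0$ for odd $s$. Also, $\int_\R d=H^{-1}\sum_jd_j$. Each of these sums over $j$ consists of at most $N_0H$ independent terms with mean zero and values in $[-2,2]$. By Hoeffding's inequality, its absolute value exceeds $HN_0^{-k}/2$ with probability at most $2\exp(-N_0^{k-1}/32)$. There are at most $5N_0H$ sums to consider, so some outcome satisfies
\[ \Bigl|\int_\R d\Bigr|\le N_0^{-k},\qquad\norm{d\ast f_0}{\infty}\le N_0^{-k},\qquad\norm{d\ast d}{\infty}\le N_0^{-k}. \]
The difference $f_1^{\ast k}-f_0^{\ast k}$ telescopes into $k$ terms. Each is a convolution of $d\ast f_0$ or $d\ast f_1=d\ast f_0+d\ast d$ with $k-2$ functions of $\textup{L}^1$ norm at most $N_0$. Hence
\[ \norm{f_1^{\ast k}-f_0^{\ast k}}{\infty}\le\frac{2k}{N_0^2}\le\eta,\qquad\Bigl|\Bigl(\int_\R f_1\Bigr)^k-\Bigl(\int_\R f_0\Bigr)^k\Bigr|\le\frac k{N_0}\le\eta|E|. \]
Since $\supp f_1\subseteq\supp f_0$, we deduce from \eqref{eq:f0} that $f_1$ is nonzero and
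\[ \frac{\norm{f_1^{\ast k}}{1}}{\norm{f_1^{\ast k}}{\infty}\,|\supp f_1^{\ast k}|}\ge\frac{1-3\eta}{(1+\eta)(1+k\eta)}\ge1-(k+4)\eta\ge1-e^{-\delta n/2}. \]

This ratio is invariant under dilations, and $f(x):=f_1(x/H)$ is a $\{0,1\}$-valued function with $N_0^{3k+1}\le\exp(100kKn^{3/2})$ unit steps. For large $N$ we take
\[ n=\Bigl\lfloor\Bigl(\frac{\log N}{100kK}\Bigr)^{2/3}\Bigr\rfloor \]
and obtain \eqref{eq:main}. For the finitely many remaining $N$ we take $A=\{0\}$, for which the ratio is at least $1/k$, and decrease $c_k$ if necessary. The proof of Theorem~\ref{thm:main} is complete.
\hfill$\square$

\begin{remark}\label{rem:negative}
The hypothesis $b(S)\le\gamma m$ of Lemma~\ref{lem:root} has the right order of magnitude. If $S=\{1,2\}$ and $a_1=a_2=\sqrt m$, then \eqref{eq:psi} and Stirling's formula give
\[ k\psi(S)=\psi^{\star k}(S)-\Bigl(1-\frac1k\Bigr)\psi^{\star k}(\{1\})\,\psi^{\star k}(\{2\})\longrightarrow e^{-2}-\Bigl(1-\frac1k\Bigr)e^{-1}<0 \]
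as $m\to\infty$.
\end{remark}

\begin{remark}
The exponent $2/3$ arises as follows. Remark~\ref{rem:negative} leads us to discard particles of size about $\sqrt m$ or more, and these occur with probability roughly $e^{-\Delta\sqrt m}$. The equidistribution estimate \eqref{eq:balanced} uses a number of colors of order $\log(1/\varepsilon)$, and $m$ has to be at least as large. Defect $\varepsilon$ thus calls for both $m$ and $\Delta\sqrt m$ to be at least of order $\log(1/\varepsilon)$, while $\log N$ has order $m\Delta$. This only explains our choice of parameters and is not a lower bound for other constructions.
\end{remark}


\section{Lower bounds for the defect}
\label{sec:lower}

Let $f$ be any $N$-step function, normalized so that $g:=f^{\ast k}$ has maximum $1$. Then
\[ 1-\mathfrak{R}_k(f)=\frac{\int_\R g(1-g)}{\int_\R g}. \]
Write $g=\sum_jq_j\beta_k(\cdot-j)$ as in \eqref{eq:spline}. Since $\norm{\beta_k}{\infty}\ge1/k$, we have $0\le q_j\le k$. The formula $g'=\sum_j(q_j-q_{j-1})\beta_{k-1}(\cdot-j)$ then shows that $|g'|\le k$ almost everywhere. The function $g$ climbs from $0$ to $1$ and returns to $0$, so
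\[ \int_\R g(1-g)\ge\frac1k\int_\R g(1-g)|g'|\ge\frac2k\int_0^1t(1-t)\,dt=\frac1{3k}. \]
Moreover, $\int_\R g\le kN$. Combining this with Theorem~\ref{thm:main}, we find that
\[ \frac1{3k^2N}\le\inf_f\bigl(1-\mathfrak{R}_k(f)\bigr)\le\exp\bigl(-c_k(\log N)^{2/3}\bigr), \]
where the infimum is taken over all $N$-step functions.

The same argument shows that the rate in Theorem~\ref{thm:main} cannot be reached by adjusting the parameters in \cite[\S2]{CKR}. In the notation of that paper, the heights of $f$ are the coefficients of $\sum_{i=0}^KU^{n-i}V^{n+i}P_i$, where $K<n$. The term $U^nV^n$ alone has at least $\binom{r}{n}\ge2^n$ nonzero coefficients, so $n\le\log_2N$. The support of $g=f\ast f$ is a union of nonoverlapping intervals $J$ of length at most $2K+2\le2n$, and $g$ vanishes at their endpoints. Normalize $g$ to have maximum $1$. As $\norm{\beta_2}{\infty}=1$, we now have $|g'|\le1$. If $g\le1/2$ on $J$, then $\int_Jg(1-g)\ge\frac12\int_Jg$. Otherwise
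\[ \int_Jg(1-g)\ge2\int_0^{1/2}t(1-t)\,dt=\frac16\ge\frac1{12n}\int_Jg . \]
Summing over $J$, we see that every function from that construction satisfies
\[ 1-\mathfrak{R}_2(f)\ge\frac1{12n}\ge\frac1{12\log_2N}. \]


\section*{Declaration of AI usage}
The proofs and the text of this paper were produced by Claude, an AI model developed by Anthropic. They have not been checked in a proof assistant.


\end{document}
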